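# Antipodal geodesics with few colour changes, by cutting and rejoining

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hollom proved that every 2-colouring of the edges of the hypercube $Q_n$ admits a geodesic between antipodal vertices with at most $(\frac{\pi}{2}+o(1))\sqrt n$ colour changes, and that this bound holds on average over the starting vertex. We give a half-page proof, which also removes the error term. We take all $n!$ geodesics from a vertex to its antipode, cut them at each vertex, and rejoin the pieces so that colours match as often as possible.

## 1. Introduction

The hypercube $Q_n$ has vertex set $\{0,1\}^n$. Two vertices are joined by an edge in *direction* $i$ if they differ only in coordinate $i$. The *antipode* $\bar u$ of $u$ differs from $u$ in every coordinate. A *geodesic* from $u$ to $\bar u$ is a path that uses each direction exactly once, so there are $n!$ of them. Given a colouring of the edges, let $\operatorname{cc}(u)$ be the least number of colour changes on a geodesic from $u$ to $\bar u$.

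### Previous results

Feder and Subi [4], strengthening a conjecture of Norine [9], conjectured that every 2-colouring has a path between antipodal vertices with at most one colour change. Leader and Long [8] conjectured that this path can be taken to be a geodesic, that is, $\min_u\operatorname{cc}(u)\le 1$. They proved the upper bound $n/2$. Dvořák [3] improved it to $(\frac38+o(1))n$, and Kirchweger, Peitl, Subercaseaux and Szeider [7] to $(\frac5{16}+o(1))n$.

The best known bound is $(\frac\pi2+o(1))\sqrt n$, due to Hollom [5]. He proved it for the average of $\operatorname{cc}(u)$ and observed that the order $\sqrt n$ is then optimal, answering a question of Ivan and Johnson [1, §8]. To our knowledge, his is the only previous proof of a sublinear bound.

Norine's original conjecture has since been proved by Wu and Yang [11], with a shorter proof by Djaljapayan [2]. That theorem concerns colourings in which antipodal edges have opposite colours, and paths of unrestricted length. It does not supply a bound for geodesics.

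### What is new

Our main contribution is a simpler proof of Hollom's theorem, in the following slightly stronger form.

**Theorem 1.** *For every $n\ge1$ and every red–blue colouring of the edges of $Q_n$,*
$$
\frac1{2^n}\sum_{u}\operatorname{cc}(u)\le\frac\pi2\sqrt n .
$$
*In particular, some geodesic between antipodal vertices changes colour at most $\frac\pi2\sqrt n$ times.*

Hollom considers, for each pair of vertices and each final colour, the optimal number of colour changes. He forms three weighted averages of these optima, proves three relations between them, and inducts on the distance. He then bounds each increment using the variance of a hypergeometric distribution, and compares the resulting sum with an integral.

Here a single rearrangement of paths replaces the optima, the three averages, the relations between them and the induction. The remaining estimate treats all distances at once and involves only independent random variables.

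The whole proof is in Section 2. Section 3, which is not needed for Theorem 1, records two by-products: the asymptotic constant $\sqrt{\pi/2}$ in place of $\pi/2$, and the correct order of the worst-case average for $r$ colours.

### Ideas from elsewhere

From Hollom [5] we keep the idea of averaging over the start $u$, and of estimating, at a fixed vertex $v$, the colour imbalance between the edges towards $u$ and the edges away from $u$. Our quantity $\frac12\binom nk|\Delta(u,v)|$ is his $S^u(v)$. Cutting and rejoining paths is familiar from path decompositions of flows. Passing from orderings to independent coordinates by a beta integral is the device in Owen's formula for the Shapley value [10]. Similar biased sums, with the same constant $\pi/2$, appear in the work of Ivanisvili, van Handel and Volberg [6]. We use no result from these papers.

## 2. Proof of Theorem 1

For vertices $u$ and $v$, let $S$ be the set of coordinates in which they differ, and let $k=|S|$. Put $\varepsilon_i=1$ if the edge at $v$ in direction $i$ is red, and $\varepsilon_i=-1$ if it is blue.

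**Step 1: fix $u$, then cut and rejoin.** List the $n!$ geodesics from $u$ to $\bar u$. Let $v\ne u,\bar u$, and suppose that $a$ of the listed paths enter $v$ by a red edge and $b$ leave $v$ by a red edge. Cut every path through $v$ into two halves at $v$. Rejoin first halves to second halves, one to one, matching red to red and blue to blue as far as possible. Now exactly $|a-b|$ paths change colour at $v$.

We still have a list of $n!$ geodesics from $u$ to $\bar u$, possibly with repetitions. We have altered neither the number of paths using any edge nor the number of colour changes at any other vertex. So we can do this at every $v\neq u,\bar u$ in turn. The final list has $\sum_v|a-b|$ colour changes in total, where each $a$ and $b$ may be computed from the original list.

In the original list, $(k-1)!\,(n-k)!$ paths enter $v$ in each direction $i\in S$, and $k!\,(n-k-1)!$ paths leave $v$ in each direction $i\notin S$. Entries minus exits at $v$ number $a-b$ in red, and hence $b-a$ in blue. Therefore $2(a-b)/n!$ equals
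$$
\Delta(u,v):=\frac{(k-1)!\,(n-k)!}{n!}\sum_{i\in S}\varepsilon_i-\frac{k!\,(n-k-1)!}{n!}\sum_{i\notin S}\varepsilon_i .
$$
Some path in the final list has at most the average number of colour changes, so
$$
\operatorname{cc}(u)\le\frac12\sum_{v\ne u,\bar u}|\Delta(u,v)|. \tag{1}
$$

**Step 2: fix $v$, then sum over $u$.** The beta integral $\int_0^1t^p(1-t)^q\,dt=\frac{p!\,q!}{(p+q+1)!}$ gives
$$
\Delta(u,v)=\int_0^1t^k(1-t)^{n-k}\,Z_t(S)\,dt,
\qquad\text{where}\quad
Z_t(S)=\sum_{i\in S}\frac{\varepsilon_i}{t}-\sum_{i\notin S}\frac{\varepsilon_i}{1-t}.
$$
The weight $t^k(1-t)^{n-k}$ is the probability of obtaining $S$ when each coordinate is chosen independently with probability $t$. For this random set, $Z_t$ is a sum of $n$ independent terms, each with mean $0$ and variance $\frac1t+\frac1{1-t}=\frac1{t(1-t)}$. Different vertices $u$ give different sets $S$, and $\mathbb E|Z_t|\le(\mathbb E Z_t^2)^{1/2}$. Hence
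$$
\sum_{u\ne v,\bar v}|\Delta(u,v)|\le\int_0^1\mathbb E|Z_t|\,dt\le\int_0^1\sqrt{\frac n{t(1-t)}}\,dt=\pi\sqrt n. \tag{2}
$$
Summing (1) over $u$ and applying (2) for each $v$ gives $\sum_u\operatorname{cc}(u)\le2^n\cdot\frac\pi2\sqrt n$. $\qquad\blacksquare$

## 3. Two by-products

Let $A_r(n)$ be the maximum of $2^{-n}\sum_u\operatorname{cc}(u)$ over all colourings of the edges of $Q_n$ with at most $r$ colours.

**Proposition 2.** $A_2(n)\le\big(\sqrt{\pi/2}+o(1)\big)\sqrt n$.

*Proof.* For each $n$, choose the signs $\varepsilon_1,\dots,\varepsilon_n$ to maximise $\int_0^1\mathbb E|Z_t|\,dt$, and call the maximum $I_n$. By (1) and the first inequality in (2), we have $A_2(n)\le I_n/2$.

Fix $t\in(0,1)$. The summands of $Z_t$ are independent and bounded uniformly in $n$. By Lindeberg's central limit theorem, $Z_t\sqrt{t(1-t)/n}$ converges in distribution to a standard normal variable. These variables have second moment $1$, so they are uniformly integrable, and their first absolute moments tend to $\sqrt{2/\pi}$.

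Since $\mathbb E|Z_t|/\sqrt n\le(t(1-t))^{-1/2}$, dominated convergence gives $I_n/\sqrt n\to\pi\sqrt{2/\pi}=\sqrt{2\pi}$. $\qquad\blacksquare$

Hollom [5, §3] suggested that his method should extend to more colours. Cutting and rejoining does so directly, with the right dependence on the number of colours. The lower bound below uses a product of the layered colourings described in [5, §3].

**Proposition 3.** *For $2\le r\le n$,*
$$
\sqrt{rn/18}-1\le A_r(n)\le\frac\pi2\sqrt{(r-1)n}.
$$

*Proof of the upper bound.* In Step 1, suppose that $a_c$ paths enter $v$ in colour $c$ and $b_c$ leave $v$ in colour $c$. Match $\min(a_c,b_c)$ pairs of halves in each colour $c$, and match the rest arbitrarily. This leaves $\frac12\sum_c|a_c-b_c|$ colour changes at $v$.

Define $\varepsilon^c\in\mathbb R^n$ by setting $\varepsilon_i^c=1-\frac1r$ if the edge at $v$ in direction $i$ has colour $c$, and $\varepsilon_i^c=-\frac1r$ otherwise. Let $\Delta_c(u,v)$ be $\Delta(u,v)$ with $\varepsilon^c$ in place of $\varepsilon$. Adding a constant to every $\varepsilon_i$ does not change $\Delta$, so $\Delta_c(u,v)=(a_c-b_c)/n!$. Thus
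$$
\operatorname{cc}(u)\le\frac12\sum_{v\ne u,\bar u}\sum_c|\Delta_c(u,v)|.
$$

Step 2 applies to any real vector $\varepsilon$, with $\|\varepsilon\|_2$ in place of $\sqrt n$. Also $\sum_c\|\varepsilon^c\|_2^2=n(1-\frac1r)$. So for each fixed $v$, the Cauchy–Schwarz inequality gives
$$
\sum_c\sum_{u\ne v,\bar v}|\Delta_c(u,v)|\le\pi\sum_c\|\varepsilon^c\|_2\le\pi\sqrt{(r-1)n}.
$$
The upper bound follows by summing over $v$.

*Proof of the lower bound.* Let $m=\lfloor r/2\rfloor\ge r/3$. Split the coordinates into $m$ blocks of sizes $n_j\ge\lfloor n/m\rfloor\ge n/(2m)$, and give each block its own two colours. Let $w_j(x)$ be the number of ones of $x$ in block $j$. An edge whose direction lies in block $j$ joins vertices with $w_j=\ell$ and $w_j=\ell+1$ for some $\ell$. Give it one of that block's two colours according to the parity of $\ell$.

Along a monochromatic path at most one $w_j$ varies, and it stays within two consecutive values. So every path from $u$ to $\bar u$ has at least $\sum_j|X_j|$ monochromatic segments, where $X_j=n_j-2w_j(u)$.

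For uniformly random $u$, the variable $X_j$ is a sum of $n_j$ independent uniform signs. Thus $\mathbb EX_j^2=n_j$ and $\mathbb EX_j^4\le3n_j^2$. By Hölder's inequality,
$$
\mathbb E|X_j|\ge\frac{(\mathbb EX_j^2)^{3/2}}{(\mathbb EX_j^4)^{1/2}}\ge\sqrt{n_j/3}.
$$
Hence $\mathbb E\operatorname{cc}(u)+1\ge m\sqrt{n/(6m)}\ge\sqrt{rn/18}$. $\qquad\blacksquare$
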